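\documentclass[fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathsf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{\bf Edge coloring models at zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We characterize the ground state energies of edge coloring models. An additive graph parameter comes from a model with $d$ colors if and only if min-plus dynamic programming computes it with $d^{k+o(k)}$ states in width $k$. It comes from a model of entropy at most $\log d$ if and only if its connection matrices have min-plus rank at most $d^{k+o(k)}$. Both results follow from structure theorems for arbitrary graph parameters.
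\end{abstract}

\section{Introduction}

A statistical model on a graph has two basic invariants: its partition function and its {\bf ground state energy}. The first counts weighted configurations and the second finds the best one. In an {\bf edge coloring model} the configurations are colorings of the edges, and each vertex contributes an energy that depends on the colors around it. Vertex cover, matching and maximum cut are ground state problems of this kind. If infinite energies are allowed, so are existence problems such as colorability.

Partition functions have been characterized in terms of {\bf connection matrices}, which list the values of a parameter on graphs glued from two pieces. Freedman, Lov\'asz and Schrijver \cite{FLS} treated vertex coloring models, and Szegedy \cite{Sz} characterized real edge coloring models by reflection positivity. The complex case was done in \cite{DGLRS} and, in terms of rank growth, by Schrijver \cite{Sch}. Whistler \cite{W} recently proved the conjecture of Regts and Sevenster \cite{RS} that exponential rank growth characterizes the models with bosonic and fermionic colors. These proofs use invariant theory or Deligne's theorem on tensor categories, and need a field.

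At zero temperature the field is replaced by the min-plus semiring. Here it is known that local models lead to dynamic programming on graphs of bounded width (see \cite{AG}), and Labai and Makowsky \cite{LM} showed that finiteness conditions on tropical connection matrices do so too. In this paper we go in the opposite direction and recover the model.

Our first theorem (theorem \ref{rank}) says that the min-plus rank of the connection matrices of an additive parameter grows at most exponentially if and only if the parameter is the ground state energy of a model of finite {\bf entropy}. The growth rate is exactly the least possible entropy. In contrast with the situation over a field, infinitely many colors may be needed. Our second theorem (theorem \ref{auto}) singles out the finite models: their ground state energies are the additive parameters that min-plus automata compute with exponentially many states. In particular the best base of such a dynamic program is always an integer, namely the least number of colors.

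Additivity is used only at the end. For an arbitrary parameter and a fixed graph $G$, theorem \ref{formula} gives the exact exponential cost of certifying the value at $G$ across a cut. For graph properties this is a formula for nondeterministic communication complexity per cut edge. Earlier lower bounds of this type concern particular problems, above all connectivity: see Raz and Spieker \cite{RSp} and Zhang \cite{Z}, and Kluk and Nederlof \cite{KN} for consequences for tropical circuits. Those bounds are quantitative in the size of the cut. Ours is asymptotic, but it is exact and applies to every problem.

The main difficulty is that a min-plus factorization need not respect any symmetry. It provides only an exponentially sparse family of pairs of matchings. We find the colors inside this family and show that any color-preserving change of the edges of $G$ is obtained by mixing two of its members. For this we combine spread approximation \cite{KZ} with a decomposition into expanding classes in the spirit of \cite{KLOS}. An automaton provides subgroups of small index in symmetric groups, which we use much as Yannakakis \cite{Y} did for symmetric linear programs. Exchanging two equally colored edges is the usual way to refute a local certificate \cite{GS}; our results can be read as a converse to that argument.

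\section{Ground states, rank and dynamic programming}

\subsection{Gluing and min-plus rank}

Graphs are finite and may have loops and multiple edges. Each edge consists of two half edges $h$ and $\bar h$. A {\it graph parameter} is an isomorphism invariant function $f$ with values in $\R\cup\{\infty\}$. It is {\it additive} if $f(\emptyset)=0$ and $f(G\cup G')=f(G)+f(G')$ for disjoint unions. A graph property is regarded as the parameter that is $0$ where the property holds and $\infty$ elsewhere.

We use graphs with $k$ labeled open ends as in \cite{Sz}; an edge may connect two open ends. The gluing $g(F,F')$ joins the equally labeled ends of $F$ and $F'$. Gluing can produce circles, that is, edges with no vertex. A circle has ground state energy $0$, so {\it we always discard circles}.

For even $k$ let $M(k,f)$ be the matrix with entries $f(g(F,F'))$, where $F$ and $F'$ run over the graphs with $k$ open ends, at most $k$ vertices and at most $k$ edges. It has $e^{O(k\log k)}$ entries. A {\it majorant} is a pair of functions $a,b$ with values in $\R\cup\{\infty\}$ such that
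$$a(F)+b(F')\geq f(g(F,F'))\quad\text{for all }F,F'.$$
It {\it attains} the entries where equality holds. The {\it min-plus rank} (or Barvinok rank) $r_f(k)$ is the least number of majorants needed to attain all finite entries. For a property it is the least number of rectangles covering the positive instances, so $\log_2r_f(k)$ is a nondeterministic communication complexity. Put
$$\rho(f)=\liminf_{k\to\infty}r_f(k)^{1/k}.$$
In statements about connection matrices $k$ is always even.

\subsection{Layouts and automata}

Consider the following operations on a graph with a list of open ends:
\begin{enumerate}
\item add a vertex with $j\geq0$ edges that lead to new open ends;
\item add an edge with two new open ends;
\item join the last two open ends;
\item exchange the $i$-th and the $(i+1)$-th open end.
\end{enumerate}
New ends are appended to the list. A {\it layout} of $G$ is a word in these operations that builds $G$ from the empty graph. Its {\it width} is the largest number of open ends present at one time. As in gluing, an edge may be assembled from many pieces.

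A {\it min-plus automaton} has finitely many states, and initial, final and transition weights in $\R\cup\{\infty\}$. Its value on a word is the least total weight of a run. Let $s_f(k)$ be the least number of states of an automaton that has value $f(G)$ on every layout of width at most $k$ of every graph $G$, and $\infty$ if there is none. The automata for different $k$ may be unrelated. Put
$$\sigma(f)=\liminf_{k\to\infty}s_f(k)^{1/k}.$$

\subsection{Edge coloring models and the characterization theorems}

A {\it color set} is a nonempty finite or countable set $\cC$ with an involution $c\mapsto\bar c$, called conjugation. A {\it coloring} $\psi$ of $G$ assigns colors to the half edges so that $\psi(\bar h)=\overline{\psi(h)}$. For the trivial involution this is an ordinary edge coloring. The {\it pattern} $v_\psi$ is the multiset of colors at the vertex $v$. An {\it edge coloring model} is a function $t$ from finite multisets of colors to $\R\cup\{\infty\}$. It {\it represents} $f$ if
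$$f(G)=\min_\psi\sum_{v\in V(G)}t(v_\psi)$$
for all $G$, the minimum being attained. The sum is the {\it energy} of $\psi$, and the minimizers are the {\it ground states}.

Let $w$ be a probability distribution on $E(G)$. Choose an edge according to $w$ and one of its halves uniformly. We write $\Ent(\psi,w)$ for the Shannon entropy of its color, using natural logarithms. The {\it entropy} of a model that represents $f$ is
$$\sup_{G,w}\ \min\{\Ent(\psi,w):\psi\text{ is a ground state of }G\},$$
where $G$ runs over the graphs with $f(G)<\infty$, and an empty supremum is $0$. A model with $d$ colors has entropy at most $\log d$. We will often use that a given graph has finitely many colorings up to renaming the colors.

\begin{theorem}\label{rank}
Let $d\geq1$ be real. A graph parameter $f$ is represented by an edge coloring model of entropy at most $\log d$ if and only if $f$ is additive and $\rho(f)\leq d$.
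\end{theorem}

\begin{theorem}\label{auto}
Let $d\geq1$ be an integer. A graph parameter $f$ is represented by an edge coloring model with at most $d$ colors if and only if $f$ is additive and $\sigma(f)<d+1$.
\end{theorem}

We begin with the necessity of the conditions. Suppose that $g(F,F')$ is colored, including its circles. Reading the color at each label in the direction from $F$ to $F'$ gives a {\it boundary word} of length $k$.

\begin{lemma}\label{word}
Let $X$ be a nonempty set of entries of $M(k,f)$ whose glued graphs are colored. Choose an entry and a label uniformly, conditioned on the label not lying on a circle, and take a random half of the edge through it. If its color has entropy at most $\eta$, then the circles can be colored so that at least $e^{-\eta k}|X|$ entries have the same boundary word.
\end{lemma}

\begin{proof}
Let $\pi$ be the law of this color; it is invariant under conjugation. Give every circle a most probable color. The mean of $-\sum_i\log\pi(c_i)$ over the boundary words $(c_1,\dots,c_k)$ is then at most $\eta k$. This bounds the entropy of a random boundary word, so some word has probability at least $e^{-\eta k}$. If all labels lie on circles, use one new self-conjugate color instead.
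\end{proof}

\begin{prop}\label{easy}
A represented parameter $f$ is additive. If the model has entropy at most $\log d$, then $r_f(k)=O(d^kk\log k)$. If it has $d$ colors, then $s_f(k)\leq(k+1)d^k$.
\end{prop}

\begin{proof}
Additivity is clear. For the automaton, take the colorings of the open ends as states.

Let $X$ be a nonempty set of finite entries. The experiment in lemma \ref{word} defines a distribution $w$ on the edges of the disjoint union of their glued graphs. Take a ground state of this union with entropy at most $\log d$. We get $X'\subseteq X$ of size at least $d^{-k}|X|$ with a common boundary word. Let $a(F)$ be the least energy of a coloring that the row $F$ receives in $X'$, and $\infty$ if it does not occur there. Define $b$ in the same way for columns. Colorings with equal boundary words can be glued, so $a,b$ is a majorant, and it attains $X'$. Now cover the finite entries greedily.
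\end{proof}

Together with the two theorems this shows that, for additive $f$, the lower limits defining $\rho(f)$ and $\sigma(f)$ are limits.

\subsection{Stable colorings}

Now let $f$ be arbitrary and $f(G)<\infty$. A {\it rewiring} of a colored graph $(G,\psi)$ keeps the vertices and half edges, and matches the half edges anew so that matched half edges have conjugate colors. Up to isomorphism, the rewirings are the colored graphs with the same number of vertices of each pattern. We call $\psi$ {\it stable} if $f(G')\leq f(G)$ for every rewiring $G'$. For example, a coloring is stable if all half edges have different colors.

Let $r_f(k,G)\leq r_f(k)$ be the least number of majorants of $M(k,f)$ needed to attain the entries with $g(F,F')\cong G$.

\begin{theorem}\label{formula}
For every graph parameter $f$ and every graph $G$ with at least one edge and $f(G)<\infty$,
$$\lim_{k\to\infty}\frac1k\log r_f(k,G)=\max_w\ \min_{\psi\ {\rm stable}}\Ent(\psi,w).$$
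\end{theorem}

\begin{theorem}\label{few}
Let $f$ be a graph parameter with $\sigma(f)<d+1$, where $d\geq1$ is an integer. Then every graph $G$ with $f(G)<\infty$ has a stable coloring with at most $d$ colors.
\end{theorem}

\section{Examples and questions}

\subsection{Colors and entropy}

The vertex cover number is represented with two conjugate colors $c,\bar c$: a vertex pays $1$ if it sees $c$. A vertex coloring model with $q$ states is represented by taking ordered pairs of states as colors, with reversal as conjugation. The involution cannot be avoided at zero temperature. Let $\Theta$ be the graph with two vertices and three parallel edges. An ordinary edge coloring of $\Theta$ gives a coloring of $K_4$ with the same pattern, so bipartiteness is not represented with a trivial involution.

The two characterization theorems describe different classes.

\begin{prop}
The property of having no loop satisfies $\rho\leq8$ and $\sigma=\infty$.
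\end{prop}

\begin{proof}
Take the nonzero integers as colors, with $\bar c=-c$. Give energy $\infty$ to patterns containing two opposite colors and $0$ to the others. In a loopless graph assign independent random binary sequences to the vertices. Color a half edge by $\pm i$, where $i$ is the first place at which the sequences of the two endpoints differ and the sign records the bit at its own vertex. The colors $\pm i$ have probability $2^{-i-1}$ each, a distribution of entropy $\log8$. By concavity, for every $w$ some outcome has $\Ent(\psi,w)\leq\log8$.

Suppose $K_n$ has a stable coloring with $d$ colors. No vertex has two half edges of conjugate colors, since they could be rewired into a loop. Hence two vertices that see the same set of colors are joined by a self-conjugate color, and at most $d+1$ vertices see any given set. So $n\leq(d+1)2^d$, and theorem \ref{few} gives $\sigma=\infty$.
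\end{proof}

\subsection{Parameters of superexponential rank}

\begin{corollary}
Let $f(G)<\infty$. Suppose $G$ has $n$ half edges, on different edges, such that exchanging the partners of any two increases $f$. Then $r_f(k)\geq n^{k-o(k)}$ and $s_f(k)\geq n^{k-o(k)}$.
\end{corollary}

\begin{proof}
These half edges have different colors in any stable coloring. Apply theorem \ref{few}, and theorem \ref{formula} with $w$ uniform on their edges.
\end{proof}

Long cycles show that $\rho=\infty$ for connectivity, Hamiltonicity and the number of components. Long paths do the same for acyclicity and the feedback vertex number.

\begin{corollary}
If $f$ is additive and $\rho(f)<\infty$, then $f(\tilde G)\leq nf(G)$ for every $n$-fold covering $\tilde G$ of $G$.
\end{corollary}

\begin{proof}
Lift a ground state of the model given by theorem \ref{rank}.
\end{proof}

Every cubic bipartite graph covers $\Theta$, and these graphs contain all minors. Thus $\rho=\infty$ for the genus, for the crossing number, and for every proper minor-closed class that contains $\Theta$ and is closed under disjoint union.

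\subsection{Open questions}

\begin{question}
Which real numbers occur as $\rho(f)$ for additive $f$?
\end{question}

Our proof of theorem \ref{formula} needs $k$ to be very large compared with $G$.

\begin{question}
For graph properties, does the lower bound in theorem \ref{formula} hold up to a constant factor when $k$ is polynomial in the size of $G$?
\end{question}

\section{Proof of the characterization theorems}

In section \ref{models} we deduce theorems \ref{rank} and \ref{auto} from theorems \ref{formula} and \ref{few}. Theorem \ref{formula} is proved in sections \ref{rect}--\ref{finish}, and theorem \ref{few} in the remaining sections.

\subsection{From stable colorings to models}\label{models}

In this section $f$ is additive. Then any union of components of a stable colored graph is stable.

\begin{lemma}\label{extend}
Let $\cF$ be a family of graphs colored from $\cC$. Suppose every finite disjoint union of its members, with repetitions allowed, is stable. Then there is a model on $\cC$ in which every colored graph $H$ has energy at least $f(H)$, with equality for $H\in\cF$.
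\end{lemma}

\begin{proof}
Let $\Pi$ be the set of patterns occurring in $\cF$, and put $t=\infty$ outside $\Pi$. Below, $H$ denotes a colored graph with all patterns in $\Pi$, and $U$ a possibly empty union of members of $\cF$. Let $x(H)$ be the vector that counts the vertices of each pattern.

Given $H$, choose $U$ with $x(U)\geq x(H)$. The half edges belonging to the patterns in $x(U)-x(H)$ can be matched in conjugate pairs, because this is so for $U$ and for $H$. Hence there is $H'$ with $x(H)+x(H')=x(U)$. Stability gives $f(H)+f(H')\leq f(U)$, so $f(H)$ is finite. It also follows that the vectors $(x(H)-x(U))/n$, $n\geq1$, form a vector space $Y$ over $\Q$. For $y\in Y$ put
$$p(y)=\sup\{(f(H)-f(U))/n:\ x(H)-x(U)=ny\}.$$
By additivity $p$ is superadditive and positively homogeneous, and by stability $p(0)=0$. Since $p(y)+p(-y)\leq0$, it is finite. The Hahn--Banach theorem, whose proof works over $\Q$, gives a $\Q$-linear map $\lambda:Y\to\R$ with $\lambda\geq p$. Extend $\lambda$ to all finitely supported rational vectors, and let $t$ on $\Pi$ be given by its values on the unit vectors. The energy of $H$ is $\lambda(x(H))\geq f(H)$. On the other hand $-\lambda(x(U))\geq p(-x(U))\geq-f(U)$.
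\end{proof}

\begin{proof}[Proof of theorem \ref{auto}]
Assume $\sigma(f)<d+1$, and list the graphs with finite value as $G_1,G_2,\dots$. Apply theorem \ref{few} to the union of very many copies of $G_1\cup\dots\cup G_n$. Some $n$ copies are colored identically, and their union is stable. Up to isomorphism there are finitely many color sets of size at most $d$. So along a subsequence of the integers $n$ the color set is constant and the coloring of each $G_i$ is eventually a constant $\psi_i$. Lemma \ref{extend} applies to the family of all $(G_i,\psi_i)$, and the resulting model represents $f$. The converse is proposition \ref{easy}.
\end{proof}

\begin{proof}[Proof of theorem \ref{rank}]
Again only sufficiency remains. Call a colored graph {\it persistent} if every union of copies of it is stable. We claim that if $f(G)<\infty$, then for every $w$ there is a persistent coloring of $G$ with $\Ent(\psi,w)\leq\log d$. By continuity we may assume that $w$ is positive.

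Apply theorem \ref{formula} to $N$ copies of $G$, each weighted by $w/N$. We get a stable coloring of entropy at most $\log d$, with restrictions $\psi_1,\dots,\psi_N$. By concavity the mean of $\Ent(\psi_i,w)$ is at most $\log d$. These numbers lie in a finite set independent of $N$, so a fraction at least $\kappa>0$ of them are at most $\log d$, with $\kappa$ independent of $N$. Call these indices good. For uniform $i$, subadditivity over the edges bounds the entropy of the random variable $\psi_i$ by $B=(\log d)/\min_ew_e$. Conditioned on $i$ being good, its entropy is at most $B/\kappa$. So a single coloring occurs at $\kappa e^{-B/\kappa}N$ or more good indices. Letting $N\to\infty$ proves the claim.

There are countably many persistent colored graphs up to isomorphism. Give them disjoint finite color sets and apply lemma \ref{extend} to each one. Take the union of these models, giving energy $\infty$ to patterns that mix color sets and energy $f(K_1)$ to the empty pattern. A connected graph of finite energy uses only one color set, so every coloring of every $G$ has energy at least $f(G)$. Persistent colorings attain this bound. Thus the model represents $f$, and by the claim its entropy is at most $\log d$.
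\end{proof}

\subsection{A large rectangle}\label{rect}

We turn to theorem \ref{formula}. Write $\eta$ for its right hand side.

For the upper bound let $X$ be a nonempty set of entries with $g(F,F')\cong G$, and fix these isomorphisms. Keep a fraction at least $2^{-|V(G)|}$ of them in which $F$ contains the same vertices of $G$. Let $w$ be the law of the edge of $G$ chosen in lemma \ref{word}, and take a stable $\psi$ with $\Ent(\psi,w)\leq\eta$. A further fraction $e^{-\eta k}$ of the entries have a common boundary word. Any of their rows glued to any of their columns is a rewiring of $(G,\psi)$. So they are attained by the majorant with $a=f(G)$ on these rows, $b=0$ on these columns, and $\infty$ elsewhere. Greedy covering gives $r_f(k,G)\leq e^{\eta k+o(k)}$.

For the lower bound let $k$ run through a sequence along which $r_f(k,G)\leq d^ke^{o(k)}$, where $d\geq1$. Given $w$, we must find a stable $\psi$ with $\Ent(\psi,w)\leq\log d$. We may assume $w$ is positive. Let $m=|E(G)|$.

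Give each label in $\{1,\dots,k\}$ a left and a right {\it port}. A {\it configuration} $\mu=(\mu_L,\mu_R)$ consists of a perfect matching of the left ports and one of the right ports. We call their elements {\it pairs}, and also regard $\mu$ as an involution of the ports. The pairs arrange the labels into cycles.

Fix distinct labels $z_e$ for $e\in E(G)$, and identify the two halves of $e$ with the two ports of $z_e$. Cutting the cycles at the labels $z_e$ leaves some cycles, which we discard, and paths that match the half edges of $G$. This defines a graph $G(\mu)$ on $V(G)$. It is a gluing of a graph depending only on $\mu_L$ and one depending only on $\mu_R$. The second is the matching $\mu_R$ on the open ends. The first has the vertices of $G$; the right half of $e$ leads to the open end $z_e$, and $\mu_L$ matches the other half edges and open ends. For large $k$, configurations thus index entries of $M(k,f)$.

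Choose even numbers $k_e=w_ek+O(1)$ with sum $k$. There are $(k-m)!$ configurations with exactly $m$ cycles, one through each $z_e$ and of length $k_e$. All of them have $G(\mu)=G$.

\begin{lemma}\label{S0}
There is a set $\cS_0$ of these configurations with $|\cS_0|\geq k!\,d^{-k}e^{-o(k)}$ such that $f(G(\mu_L,\nu_R))\leq f(G)$ for all $\mu,\nu\in\cS_0$.
\end{lemma}

\begin{proof}
Some majorant $a,b$ attains $k!\,d^{-k}e^{-o(k)}$ of them. For any two of these,
$$f(G(\mu_L,\nu_R))\leq f(G)+a(\mu_L)-a(\nu_L).$$
The left side lies in a finite set independent of $k$. Hence the values of $a$ on these configurations lie in an interval of bounded length. Cut it into boundedly many intervals, each shorter than every gap in the finite set, and keep the most popular one.
\end{proof}

\subsection{Regularization}\label{reg}

We choose constants in the following order. First $\Lambda>e$ is a large integer, so that
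$$\delta=\frac{1+\log 2d}{\log(\Lambda/e)}<\frac12\min_e w_e.$$
Put $K=\Lambda^3$ and $\beta=1/(10K)$. Next $\varepsilon>0$ is small, as required in lemma \ref{classes}. Put $\ell_0=\lceil8K/\varepsilon\rceil+2$ and $J=4mK(\ell_0+1)$. Finally $k\to\infty$; asymptotic notation may depend on all these constants.

A {\it frame} $(\cS,P)$ consists of a nonempty set $\cS\subseteq\cS_0$ and a set $P$ of pairs contained in every member of $\cS$. Ports outside $P$ are {\it free}. A {\it strand} is a path component of the graph that $P$ defines on the labels, possibly a single label. It has two free ports, and $\tau$ denotes the involution exchanging them. A strand is {\it bent} if these ports are on the same side. Let $b(P)$ be the number of bent strands.

A sequence of $j$ ordered pairs of ports is {\it realized} in $\cS$ if one member of $\cS$ contains all of them. Let $\alpha_j(\cS)$ be the number of realized sequences divided by $(2k)^{2j}$. Define
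$$\Phi(\cS,P)=\log|\cS|+|P|\log\frac k\Lambda-2b(P)\log\Lambda-\sqrt k\sum_{j=1}^J\alpha_j(\cS).$$
A {\it refinement} of a frame shrinks $\cS$ and enlarges $P$, not necessarily strictly. It cannot decrease the last term of $\Phi$. A frame is {\it optimal} if no refinement has larger $\Phi$. Every frame has an optimal refinement whose $\Phi$ is at least as large. Probabilities refer to a uniform $\mu\in\cS$.

\begin{lemma}\label{optimal}
An optimal frame with $\Phi\geq\log k!-k\log d-k$ has the following properties.
\begin{enumerate}
\item[(i)] $|P|\leq\delta k$, the set $P$ contains no cycle, and no strand is bent.
\item[(ii)] Any $j$ distinct pairs outside $P$ all lie in $\mu$ with probability at most $(K/k)^j$.
\item[(iii)] If $\cS'\subseteq\cS$ and $|\cS'|\geq k^{-J}|\cS|$, then $\alpha_j(\cS)-\alpha_j(\cS')\leq Jk^{-1/2}\log k$ for all $j\leq J$.
\end{enumerate}
\end{lemma}

\begin{proof}
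Put $n=k-|P|$. A set of size $j$ has at most $\sqrt{j!}$ perfect matchings, so $|\cS|\leq\sqrt{(2n)!}\leq2^kn!$. Also
\begin{equation}\label{fact}
n!\,k^{|P|}\leq k!\,e^{|P|}.
\end{equation}
Hence $\Phi\leq\log k!+k\log2-|P|\log(\Lambda/e)$, which gives $|P|\leq\delta k$. As $|P|+1<\min k_e$, no cycle arises even if one more pair of a member of $\cS$ is added to $P$.

Suppose $p$ is a free port of a bent strand. Some pair at $p$ has probability at least $1/k$. Add it to $P$ and keep the configurations containing it. This decreases $b(P)$ by one, whether or not the other strand involved is bent. So $\Phi$ grows by at least $-\log k+\log(k/\Lambda)+2\log\Lambda>0$, a contradiction.

Adding any pair increases $b(P)$ by at most one. Adding the $j$ given pairs and using optimality therefore proves (ii). For (iii) compare with $(\cS',P)$.
\end{proof}

A {\it port coloring} of a frame is a map $\chi$ from the free ports to a color set such that $\chi(\mu p)=\overline{\chi(p)}$ for all $\mu\in\cS$. A free port $p$ is {\it regular} if $\chi(\tau p)=\overline{\chi(p)}$, and {\it defective} otherwise. A port coloring restricts to any refinement. This does not increase the number of defective ports, since a concatenation of strands with regular ports has regular ports.

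\begin{lemma}\label{classes}
There are an optimal frame $(\cS,P)$ with
\begin{equation}\label{phi}
\Phi(\cS,P)\geq\log k!-k\log d-2k/\Lambda,
\end{equation}
a number $\gamma$ with $\varepsilon\leq\gamma\leq1/(100mK^2)$, and a port coloring with at most $\gamma k$ defective ports, such that
\begin{equation}\label{expand}
\E\,|\mu U\setminus\tau U|>3\gamma k
\end{equation}
whenever $X$ is a color class, $U\subseteq X$ and $|U|,|X\setminus U|\geq\beta k$.
\end{lemma}

\begin{proof}
Start with an optimal refinement of $(\cS_0,\emptyset)$, a single self-conjugate color, and $\gamma=\varepsilon$. Here $\Phi\geq\log k!-k\log d-o(k)$.

Suppose $U$ violates (\ref{expand}). Since $|\mu U|=|\tau U|$, at least half of the configurations satisfy $|\mu U\triangle\tau U|\leq12\gamma k$. Among these keep those with the most popular value $U'$ of $\mu U$. This lowers $\Phi$ by at most
\begin{equation}\label{loss}
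\log\Bigl(2\sum_{j\leq12\gamma k}\binom{2k}{j}\Bigr).
\end{equation}
Give $p$ the new color $(\chi(p),1_U(p),1_{U'}(p))$, where the conjugate of $(c,x,y)$ is $(\bar c,y,x)$. This is a port coloring because $\mu$ exchanges $U$ and $U'$. A port $p$ becomes defective only if $p$ or $\tau p$ lies in $U'\triangle\tau U$. Replace $\gamma$ by $25\gamma$, pass to an optimal refinement, and repeat.

There are at most $2k^2$ two-element sets of equally colored free ports, and each step destroys at least $\beta^2k^2$ of them. So there are at most $2/\beta^2$ steps. For small enough $\varepsilon$, the number $\gamma$ stays below $1/(100mK^2)$ and the losses (\ref{loss}) add up to at most $k/\Lambda$.
\end{proof}

Fix this frame and its port coloring $\chi$. By lemma \ref{optimal}(ii) every free port has at least $k/K$ possible partners. So every nonempty color class has at least $k/K$ ports, and at most $2K$ colors occur.

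\subsection{Linking ports of conjugate colors}

Call a pair of free ports {\it heavy} if it has probability at least $\gamma/(2k)$. The pair of $\mu$ at a given free port is heavy with probability at least $1-\gamma/2$. Define a digraph on the regular ports by putting $p\to q$ if $\{p,\tau q\}$ is heavy. Its arcs preserve colors.

\begin{lemma}\label{walks}
If $p,q$ are regular ports of the same color, then for some $2\leq\ell\leq\ell_0$ there are $\Omega(k^{\ell-1})$ walks of length $\ell$ from $p$ to $q$.
\end{lemma}

\begin{proof}
Let $X$ be the set of regular ports of this color. With probability at least $1-\gamma/2-K\gamma\geq1/2$, a given free port lies in a heavy pair with a regular partner. By lemma \ref{optimal}(ii), all in-degrees and out-degrees are at least $k/(2K)=5\beta k$.

Let $U\subseteq X$ with $|U|,|X\setminus U|\geq\beta k$. By (\ref{expand}), on average more than $3\gamma k$ ports $u\in U$ have $\tau\mu u\notin U$. At most $\gamma k$ of them have a defective partner, and on average at most $\gamma k$ lie in a pair that is not heavy. The others give arcs leaving $U$. Each arc is used with probability at most $K/k$, so at least $\varepsilon k^2/K$ arcs leave $U$. Consequently at least $\varepsilon k/(4K)$ ports outside $U$ have at least $\varepsilon k/(4K)$ in-neighbors in $U$.

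Let $U_1$ be the set of out-neighbors of $p$. While $|X\setminus U_j|\geq\beta k$, add the ports just described to $U_j$ to obtain $U_{j+1}$. This stops with $j\leq\ell_0-1$, and then $q$ has at least $4\beta k$ in-neighbors in $U_j$. By induction on $j$, choosing a most frequent length among the in-neighbors, every element of $U_j$ is reached from $p$ by $\Omega(k^{\ell-1})$ walks of some length $\ell\leq j$. One more such step reaches $q$.
\end{proof}

\begin{lemma}\label{joint}
Let $j\leq J$, and let $\cS'\subseteq\cS$ with $|\cS'|\geq k^{-J}|\cS|$. All but $o(k^{2j})$ sequences of $j$ ordered heavy pairs are realized in $\cS'$, uniformly in $\cS'$.
\end{lemma}

\begin{proof}
By lemma \ref{optimal}(iii) we may take $\cS'=\cS$. Use induction on $j$, the case $j=0$ being trivial. The configurations containing a given heavy pair form a fraction at least $k^{-2}$ of $\cS$. By lemma \ref{optimal}(iii) and induction, they realize all but $o(k^{2j-2})$ sequences of $j-1$ heavy pairs. Sum over the given pair.
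\end{proof}

\begin{lemma}\label{link}
Let $T$ be a set of $2Q$ free ports $p_1,p_1',\dots,p_Q,p_Q'$, where $Q\leq4mK$ and $\chi(p_i')=\overline{\chi(p_i)}$. Then there are $\mu,\nu\in\cS$ such that, in the configuration $(\mu_L,\nu_R)$, the path that starts with the pair at $p_i$ reaches $p_i'$ before any other port of $T$, for every $i$.
\end{lemma}

\begin{proof}
Let $T_L$ and $T_R$ be the sets of left and right ports in $T$. Call a map $y$ on $T_L$ {\it good} if its values are regular ports outside $T$ and $\mu|_{T_L}=y$ has probability at least $k^{-|T_L|}/4$. The probability that some port of $T_L$ has a partner that is defective or in $T$ is at most $2Q(\gamma k+2Q)K/k<1/4$. So $\mu|_{T_L}$ is good with probability at least $1/2$. By lemma \ref{optimal}(ii) there are $\Omega(k^{|T_L|})$ good maps. The same applies to $T_R$.

A {\it plan} consists of a map $y$ on $T$ that is good on both $T_L$ and $T_R$, together with a walk
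$$\tau y(p_i)=q_0\to q_1\to\dots\to q_{\ell_i}=y(p_i')$$
for each $i$. Note that both ends of this walk have color $\chi(p_i)$. The plan prescribes the pairs
$$\{p_i,\tau q_0\},\ \{q_0,\tau q_1\},\ \dots,\ \{q_{\ell_i-1},\tau q_{\ell_i}\},\ \{q_{\ell_i},p_i'\},$$
which lead from $p_i$ to $p_i'$ through $\ell_i+1$ {\it inner} strands. By lemma \ref{walks} we can fix lengths $\ell_i\leq\ell_0$ for which there are $\Omega(k^N)$ plans, where $N=\sum_i(\ell_i+1)\leq J$.

No strand is bent, so the prescribed pairs alternate between the two sides. The left pairs therefore list exactly one port of each of the $N$ inner strands, and this list determines the plan. It consists of a good map on $T_L$ and a sequence of $(N-|T_L|)/2$ heavy pairs. Apply lemma \ref{joint} to the set of configurations extending that good map, and sum over the at most $k^{|T_L|}$ good maps. We find that for all but $o(k^N)$ plans the left pairs lie in some $\mu\in\cS$. Likewise, for all but $o(k^N)$ plans the right pairs lie in some $\nu\in\cS$. Only $O(k^{N-1})$ plans have an inner strand with a port in $T$. Any remaining plan proves the lemma.
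\end{proof}

\subsection{The stable coloring}\label{finish}

There are $n=k-|P|$ strands, each with one free port on each side. Let $a_c$ and $b_c$ be the numbers of free left and right ports of color $c$. Since pairs join conjugate colors, $a_c=a_{\bar c}$, $b_c=b_{\bar c}$ and $|\cS|\leq\prod_c\sqrt{a_c!\,b_c!}$. Assume that $\prod a_c!\geq\prod b_c!$; otherwise use the right side in what follows. Let $\eta_0$ be the entropy of the distribution $(a_c/n)$. The number of colors is bounded, so
$$|\cS|\leq\prod_ca_c!\leq n!\,e^{-n\eta_0+o(k)}.$$
By (\ref{fact}) we get $\Phi\leq\log k!-n\eta_0+o(k)$. Comparison with (\ref{phi}) gives
\begin{equation}\label{eta}
\eta_0\leq\frac{\log d+2/\Lambda+o(1)}{1-\delta}.
\end{equation}

Fix $\mu_0\in\cS$. Its cycle through $z_e$ consists of $n_e$ strands, where $k_e-\delta k\leq n_e\leq k_e$, and has $n_e/2$ free left pairs. Choose one of these pairs at random for each $e$. For a half $h$ of $e$, walk along the cycle, leaving $z_e$ through the port $h$. Let $p_h$ be the port of the chosen pair that is met first, and put $\psi(h)=\chi(p_h)$. This is a coloring of $G$.

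Put $w'_e=n_e/n$. If $e$ has law $w'$ and $h$ is a random half of it, then $p_h$ is a uniform free left port. By concavity we can fix the chosen pairs so that $\Ent(\psi,w')\leq\eta_0$.

\begin{lemma}
The coloring $\psi$ is stable.
\end{lemma}

\begin{proof}
The walk from $h$ to $p_h$ leaves the strand of $z_e$ at a free port $o_0$. It then enters further strands at ports $i_1,\dots,i_j$ and leaves them at $o_1,\dots,o_j$, where $o_j=p_h$ and $j\geq0$. The colors of $o_l$ and $i_{l+1}$ are conjugate. If $\chi(o_l)=\chi(o_{l'})$ with $l<l'$, delete the strands numbered $l+1,\dots,l'$ from the list. Repeating this, we get a {\it chain} with at most $2K$ exit ports. Each exit has color conjugate to that of the next entry, and the last exit has color $\psi(h)$. Chains of different half edges have no entry or exit in common.

Let $G'$ be a rewiring of $(G,\psi)$. In each chain, link every exit but the last to the next entry. For every edge $\{h,h'\}$ of $G'$, link the last exits of the chains of $h$ and $h'$. These are at most $4mK$ links between ports of conjugate colors, so lemma \ref{link} realizes them in some $(\mu_L,\nu_R)$. This configuration contains $P$. The linking paths avoid the strands of the labels $z_e$, because the free ports of those strands belong to $T$.

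Hence the path from $h$ follows the chain of $h$ and then the chain of $h'$ backwards, and meets no label $z_e$ before it arrives at $h'$. So $G(\mu_L,\nu_R)=G'$, and $f(G')\leq f(G)$ by lemma \ref{S0}.
\end{proof}

Let $k\to\infty$ and then $\Lambda\to\infty$. Then $\delta\to0$ and $w'\to w$. Since $G$ has finitely many colorings up to renaming, (\ref{eta}) gives a stable $\psi$ with $\Ent(\psi,w)\leq\log d$. This proves theorem \ref{formula}.

\subsection{Subgroups of exponential index}

For theorem \ref{few} we need the following consequence of a classical argument of Bochert (see \cite[Section 3.3]{DM}).

\begin{lemma}\label{group}
Let $1\leq a<b$. For large $n$, every subgroup $\Gamma\leq S_n$ of index at most $a^n$ contains the alternating group of a set of more than $n/b$ points.
\end{lemma}

\begin{proof}
Bochert's argument shows that a subgroup of $S_q$ with no $3$-cycle has index at least $\lceil q/2\rceil!$. Indeed, take a smallest set $\Delta$ with trivial pointwise stabilizer. If $|\Delta|\leq q/2$, the subgroup meets the symmetric group of the complement trivially, and we are done. Otherwise some nontrivial element is supported in $\Delta$; let $x$ be a point it moves. Another nontrivial element fixes $\Delta\setminus\{x\}$ pointwise, and so moves $x$. Their supports meet only in $x$, so their commutator is a $3$-cycle.

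Form the hypergraph of the supports of the $3$-cycles in $\Gamma$, and call its $q$ components {\it blocks}. The group $\Gamma$ permutes the blocks and contains the alternating group of each. Intersecting $\Gamma$ with the symmetric group of a transversal gives $\lceil q/2\rceil!\leq a^n$. So $q=o(n)$ and $q!=e^{O(n)}$.

If $\Gamma$ preserves a partition into $j=o(n)$ parts of sizes $n_i$, then
\begin{equation}\label{multi}
a^n\geq\frac{n!}{j!\prod n_i!}\geq\frac{e^{-o(n)}}{j!}\prod_i(n/n_i)^{n_i}.
\end{equation}
Applied to the blocks, this shows that those smaller than $\sqrt n$ cover $o(n)$ points. Merge them into one part. Now $j\leq\sqrt n+1$, so $j!=e^{o(n)}$. If all blocks had size at most $n/b$, then (\ref{multi}) would give $a^n\geq b^ne^{-o(n)}$.
\end{proof}

\subsection{Switches from an automaton}

Assume $\sigma(f)<d+1$ and $f(G)<\infty$, and regard the edges of $G$ as segments. An {\it arrow} is an interior point of an edge together with a direction. Its {\it type} is $h$ if it points from $h$ towards $\bar h$. The {\it switch} at two arrows cuts the edges at both points and joins the part behind each arrow to the part ahead of the other. Reversing both arrows gives the same switch. A set of switches at distinct points is {\it harmless} if performing any subset gives a graph $G'$ with $f(G')\leq f(G)$.

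\begin{lemma}\label{switch}
Let $\theta_1,\dots,\theta_N$ be colorings of $G$, each using more than $d$ colors. Let $Z_1,\dots,Z_N$ be disjoint sets, each consisting of two interior points of every edge. Then there is a harmless set of $N$ switches in which the $i$-th is at two points of $Z_i$, and its two types have different $\theta_i$-colors.
\end{lemma}

\begin{proof}
Choose $1\leq a_0<a<b<d+1$ and a large $k$ for which there is an automaton with $s\leq a_0^k$ states. We construct a layout of $G$. Take disjoint short intervals around the points of all the sets $Z_i$. First build $G$ with the interiors of these intervals removed, in width independent of $k$. Then fill in the intervals of $Z_1,\dots,Z_N$ in $N$ stages, as follows.

Suppose $\theta_i$ uses $D$ colors, and let $\ell$ be even. For every orbit $\{c,\bar c\}$ of these colors choose an edge carrying it. In each of the two $Z_i$-intervals of this edge mark $2\ell$ points if $c\neq\bar c$, and $\ell$ points if $c=\bar c$, including the endpoints. They cut the interval into an odd number of pieces. Create the even-numbered pieces by operation 2. The odd-numbered pieces will be made by joins, and so will the intervals of $Z_i$ without marks.

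The marked points are now $n=2\ell D$ open ends. Regard each as an arrow pointing into the missing piece next to it. Each $\theta_i$-color occurs as the color of the type of exactly $2\ell$ arrows, and each interval has at most $2\ell$ arrows. Take $\ell$ as large as width $k$ allows, so that $n=k-O(1)$. Move these open ends to the front. Let $u$ be a word in their adjacent transpositions whose product is the identity and whose prefixes give all elements of $S_n$. Read $u^s$, and then perform the joins. This completes the stage.

Fix an optimal run on the whole layout. Its weight is $f(G)$. In stage $i$, two of the $s+1$ states at the boundaries of the copies of $u$ coincide; call this state $q$. The closed walk $W$ between them has weight $0$, since both deleting and repeating it give runs on layouts of $G$. Every closed walk at $q$ that reads transpositions of these $n$ ends has nonnegative weight, since it can be inserted $n!$ times. The products of those of weight $0$ form a subgroup $\Gamma\leq S_n$.

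Take two initial parts of $W$ ending in the same state, with products $\pi,\pi'$ and weights $x,x'$. Complete each by the remainder of the other. We get closed walks at $q$ with weights $x-x'$ and $x'-x$, the first of which has product $\pi\pi'^{-1}$. So $x=x'$ and $\Gamma\pi=\Gamma\pi'$. All permutations occur as such products $\pi$, and therefore $\Gamma$ has index at most $s\leq a^n$.

By lemma \ref{group}, $\Gamma$ contains the alternating group of a set $B$ of more than $2\ell D/b$ arrows. Delete from $B$ the boundedly many arrows that share their interval and type with no other arrow of $B$. Since $D>b$, more than $2\ell$ remain. They are neither all in one interval nor all of one color. So two of them, $x$ and $z$, differ in both interval and color. Let $y\in B$ be another arrow with the interval and type of $x$, named so that $y$ lies ahead of $x$. One of the $3$-cycles on $\{x,y,z\}$ joins the parts behind $x,z,y$ to the parts ahead of $z,y,x$, respectively. It closes the piece between $x$ and $y$ into a circle, and otherwise performs a switch of the required kind.

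This $3$-cycle is read along a closed walk of weight $0$ at $q$. Inserting these walks in any subset of the stages gives a run of weight $f(G)$ on a layout of the switched graph, of width at most $k$.
\end{proof}

\subsection{From switches to rewirings}

\begin{lemma}\label{ramsey}
There is a symmetric relation $R$ on the half edges, invariant under $h\mapsto\bar h$, with the following properties.
\begin{enumerate}
\item[(i)] Every coloring that uses more than $d$ colors gives different colors to some two related half edges.
\item[(ii)] Every finite set of switches at distinct points, each having two related types, is harmless.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide each edge into $M$ consecutive {\it slots}. Consider every choice of two slots on each edge, together with every coloring $\theta$ that uses more than $d$ colors, up to renaming. For each such combination take a set $Z$ with one point in every chosen slot, keeping all these sets disjoint. Lemma \ref{switch} gives a harmless set with one switch for each combination. The {\it shape} of a switch records the types of its arrows and whether each lies in the first or second chosen slot of its edge.

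By the product Ramsey theorem \cite[Section 5.1]{GRS}, for any $N$ and large $M$ there are $N+2$ slots on each edge such that, for choices among them, the shape depends only on $\theta$. Let $R$ consist of the pairs of types of these shapes, closed under symmetry and reversal. Then (i) holds.

Omit the first and last of the selected slots on each edge. Each remaining slot can serve as the first or as the second chosen slot. So for related types on different edges, our harmless set contains a switch of these types between any two remaining slots of those edges. Related types on the same edge are $h$ and $\bar h$. In that case it contains such a switch between any two distinct remaining slots, in either order, because both arrows may be reversed.

Thus any set of at most $N/2$ switches as in (ii) can be moved into our harmless set without changing the order of the points along the edges. There are finitely many possible relations $R$, so one of them works for infinitely many $N$.
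\end{proof}

Let $\psi$ color each half edge by its class in the equivalence relation generated by $R$. By (i) it uses at most $d$ colors. The next lemma completes the proof of theorem \ref{few}.

\begin{lemma}
Every rewiring of $(G,\psi)$ can be obtained by finitely many switches with related types. Hence $\psi$ is stable.
\end{lemma}

\begin{proof}
We perform switches one at a time, always at new points. An edge of the current graph, traversed from a half edge $h$, is a sequence of directed pieces of the original edges, and the first has type $h$. Suppose it contains a piece of type $a$, and $(a,b)\in R$. Take a short part of this piece and a disjoint short piece of type $b$, wherever that now lies. Two switches, one at their beginnings and one at their ends, exchange these two short pieces. The matching of the half edges is unchanged, but the edge from $h$ now contains a piece of type $b$.

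Let $h$ and $h'$ have the same color and lie on different edges of the current graph. Following a chain of related half edges, we can make the edge from $h$ contain a piece whose type is related to $h'$. One more switch, with the first piece of the edge from $h'$, exchanges the partners of $h$ and $h'$.

These exchanges produce any rewiring. If $h$ should be matched to $h''$, whose current partner is $h'\neq h$, then $h$ and $h'$ have the same color and lie on different edges. Exchanging their partners creates the edge $\{h,h''\}$ and disturbs no edge that is already correct. Stability now follows from lemma \ref{ramsey}(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} C. Aiswarya, P. Gastin, Weighted tiling systems for graphs: evaluation complexity, arXiv:2009.14542.

\bibitem{DM} J. D. Dixon, B. Mortimer, {\it Permutation Groups}, Springer, 1996.

\bibitem{DGLRS} J. Draisma, D. Gijswijt, L. Lov\'asz, G. Regts, A. Schrijver, Characterizing partition functions of the vertex model, {\it J. Algebra} 350 (2012), 197--206.

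\bibitem{FLS} M. Freedman, L. Lov\'asz, A. Schrijver, Reflection positivity, rank connectivity, and homomorphism of graphs, {\it J. Amer. Math. Soc.} 20 (2007), 37--51.

\bibitem{GS} M. G\"o\"os, J. Suomela, Locally checkable proofs in distributed computing, {\it Theory of Computing} 12 (2016).

\bibitem{GRS} R. L. Graham, B. L. Rothschild, J. H. Spencer, {\it Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem{KN} K. Kluk, J. Nederlof, Lower bounds on pure dynamic programming for connectivity problems on graphs of bounded path-width, arXiv:2512.23121.

\bibitem{KLOS} D. K\"uhn, A. Lo, D. Osthus, K. Staden, The robust component structure of dense regular graphs and applications, arXiv:1401.0424.

\bibitem{KZ} A. Kupavskii, D. Zakharov, Spread approximations for forbidden intersections problems, arXiv:2203.13379.

\bibitem{LM} N. Labai, J. A. Makowsky, Finiteness conditions for graph algebras over tropical semirings, arXiv:1405.2547.

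\bibitem{RSp} R. Raz, B. Spieker, On the ``log rank''-conjecture in communication complexity, {\it Combinatorica} 15 (1995), 567--588.

\bibitem{RS} G. Regts, B. Sevenster, Mixed partition functions and exponentially bounded edge-connection rank, {\it Ann. Inst. Henri Poincar\'e D} 8 (2021), 179--200.

\bibitem{Sch} A. Schrijver, Characterizing partition functions of the edge-coloring model by rank growth, {\it J. Combin. Theory Ser. A} 136 (2015), 164--173.

\bibitem{Sz} B. Szegedy, Edge coloring models and reflection positivity, {\it J. Amer. Math. Soc.} 20 (2007), 969--988.

\bibitem{W} W. Whistler, Mixed partition functions are exactly the graph parameters of exponentially bounded edge-connection rank, arXiv:2607.27198.

\bibitem{Y} M. Yannakakis, Expressing combinatorial optimization problems by linear programs, {\it J. Comput. System Sci.} 43 (1991), 441--466.

\bibitem{Z} Z. Zhang, Settling nondeterministic communication complexity of graph connectivity, arXiv:2610.32346.

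\end{thebibliography}

\end{document}
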